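\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\cV{\mathcal{V}}
\def\cR{\mathcal{R}}
\def\cM{\mathcal{M}}
\def\tO{\widetilde O}
\def\dd{\,\mathrm{d}}
\def\sfc{\mathsf{c}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title{\bfseries Exact variance formula and variance expansion for the number of vertices of a random polygon in a curvilinear polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K_n$ be the convex hull of $n$ independent uniform random points in a planar convex body $K$. For polygons $K$, Gusakova, Reitzner and Th\"ale expanded the variance of the vertex number of $K_n$ up to the constant term. We obtain this expansion, with explicit coefficients, whenever the boundary of $K$ consists of finitely many segments and smooth positively curved arcs, meeting at arbitrary angles. For polygons we also find the next term. It shows that the remainder, previously bounded by $O((\log n)^4n^{-1/4})$, has exact order $1/n$ for every polygon. Both results are deduced from an exact formula for the second moment in terms of boundary integrals, valid for every planar convex body and every $n\ge3$.
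\end{abstract}

\section{Introduction and results}

Let $K\subset\RR^2$ be a convex body, called the container, and let $K_n$ be the convex hull of $n\ge 3$ independent uniform random points in $K$. We study the first two moments of the vertex number $f_0(K_n)$. By affine invariance we assume throughout that $\area(K)=1$.

Suppose first that $K$ is a polygon with vertices $v_1,\dots,v_\ell$, and let $F_i$ be the area of the triangle $[v_{i-1},v_i,v_{i+1}]$. Refining results of R\'enyi and Sulanke \cite{RS} and Groeneboom \cite{Gro}, Gusakova, Reitzner and Th\"ale \cite[Theorem 1.1]{GRT} proved a Berry-Esseen bound of order $(\log n)^{-1/2}$ together with the expansions
\begin{align}
\EE f_0(K_n)&=\frac23\sum_{i=1}^\ell\big(\log(nF_i)+\gamma\big)+O((\log n)^2n^{-1/4}),\label{eq:GRT1}\\
\var f_0(K_n)&=\frac{10}{27}\sum_{i=1}^\ell\big(\log(nF_i)+\gamma\big)-\frac{2\pi^2\ell}{27}+O((\log n)^4n^{-1/4}),\label{eq:GRT2}
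\end{align}
where $\gamma$ is Euler's constant. An exact formula for the expectation in polygons, and the exact distribution in triangles and parallelograms, are due to Buchta \cite{Bu84,Bu09}.

If $\partial K$ is smooth with positive curvature $\kappa$, then expectation and variance are asymptotic to $\sfc_1\Omega n^{1/3}$ and $\sfc_2\Omega n^{1/3}$. Here $\Omega=\int_{\partial K}\kappa^{1/3}$ is the affine perimeter and
$$
\sfc_1=\Big(\frac23\Big)^{1/3}\Gamma\Big(\frac53\Big),\qquad
\sfc_2=\frac{\sfc_1}{27}\Big(\frac{16\pi^2}{\Gamma(2/3)^3}-57\Big).
$$
For the expectation see \cite{RS}. The variance was treated by Groeneboom \cite{Gro} for the disc and by Calka and Yukich \cite{CY} in general, and Finch and Hueter \cite{FH} found the closed form of the constant.

For arbitrary containers, Pardon \cite{Pa1,Pa2} showed that expectation and variance have the same order and proved a central limit theorem. Recently, Th\"ale \cite[Corollary 1.2]{Th} obtained a Berry-Esseen bound of the optimal order $(\EE f_0(K_n))^{-1/2}$, uniformly in $K$. Thus the normal approximation in \cite{GRT} no longer requires a polygon. Our aim is to extend the expansions \eqref{eq:GRT1} and \eqref{eq:GRT2} beyond polygons as well, and to find the true size of their remainders.

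We call $K$ a \emph{curvilinear polygon} if finitely many points (at least one), the \emph{vertices}, divide $\partial K$ into \emph{sides}, each of which is a maximal segment or is \emph{curved}. The latter means that it is a $C^\infty$ arc with positive curvature, endpoints included. A vertex is
\begin{itemize}
\item a \emph{corner} if the two one-sided tangents differ,
\item a \emph{flat joint} if a segment and a curved side meet there tangentially,
\item a \emph{round joint} if two curved sides meet there tangentially.
\end{itemize}
Examples are polygons, smooth positively curved bodies, half-discs, Reuleaux polygons and polygons with rounded corners.

Let $\ell_s$ and $\ell_c$ be the numbers of segments and of curved sides. Let $k_1$ be the number of ends of curved sides that lie at corners, and $k_2$ the number of flat joints. Write $\cR$ for the set of round joints and $\cV$ for the set of the other vertices. For $v\in\cR$ let $r(v)$ be the cube root of the ratio of the two curvatures at $v$. Each $v\in\cV$ has two \emph{neighbours}, one in each direction. Along a segment, the neighbour is the other endpoint. Along a curved side, it is the point $w$ for which the chord $[v,w]$ cuts off area $e^{-\gamma}/n$. Let $F_n(v)$ be the area of the triangle spanned by $v$ and its neighbours, and put
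$$
\Sigma_n=\sum_{v\in\cV}\big(\log(nF_n(v))+\gamma\big).
$$
For a polygon this is the sum in \eqref{eq:GRT1}. We write $\tO(g)$ for $O(g\,(\log n)^C)$ with some constant $C$. Implied constants may depend on $K$.

\begin{theorem}\label{thm:main}
{\rm (a)} For every curvilinear polygon $K$, as $n\to\infty$,
\begin{align*}
\EE f_0(K_n)&=\sfc_1\Omega n^{1/3}+\frac23\Sigma_n-\frac43\ell_c+\sum_{v\in\cR}\alpha_1(r(v))+\tO(n^{-1/3}),\\
\var f_0(K_n)&=\sfc_2\Omega n^{1/3}+\frac{10}{27}\Sigma_n+\frac{28}{27}\ell_c+\frac{2\pi^2}{27}\big(\#\cV-2\ell_s+k_1+4k_2\big)\\
&\qquad-\frac{32\pi}{27\sqrt3}(k_1+2k_2)+\sum_{v\in\cR}\alpha_2(r(v))+\tO(n^{-1/3}).
\end{align*}
The functions $\alpha_1,\alpha_2$ do not depend on $K$ and are given in \eqref{eq:alpha}.

{\rm (b)} Let $K$ be a polygon with vertices $v_1,\dots,v_\ell$ in counterclockwise order. Put $e_i=v_i-v_{i-1}$ and
$$
\beta_i=\frac{\det(e_{i-1},e_{i+1})}{2F_{i-1}F_i},\qquad B=\sum_{i=1}^\ell\beta_i,\qquad D=\sum_{i=1}^\ell\frac1{F_i}.
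$$
Then
\begin{align*}
\EE f_0(K_n)&=\frac23\Sigma_n+\frac{\ell+2B}{3n}+\tO(n^{-4/3}),\\
\var f_0(K_n)&=\frac{10}{27}\Sigma_n-\frac{2\pi^2\ell}{27}+\frac{5\ell-12\ell^2+10B+48D}{27n}+\tO(n^{-4/3}).
\end{align*}
The last numerator is always positive. Hence the remainder in \eqref{eq:GRT2} has exact order $1/n$ for every polygon.
\end{theorem}

Behind Theorem \ref{thm:main} is an identity that needs no assumption on the container. Orient $\partial K$ counterclockwise, and let $\dot a$ be the unit tangent at $a\in\partial K$, which exists almost everywhere. We identify a pair $(a,b)$ of boundary points with the arc from $a$ to $b$. Its convex hull is the cap $C(a,b)$, whose area we denote by $A(a,b)$. Using arc length, define a signed measure on arcs by
$$
\mathrm{d}\omega(a,b)=\det(\dot a,\dot b)\dd a\dd b .
$$
Let $L=L_{a,b}$ be an affine function on $\RR^2$ with $L(a)=0$ and $L(b)=1$. By Lemma \ref{le:Green}, its choice does not affect the line integral along the arc $(a,b)$ in the next theorem.

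\begin{theorem}\label{thm:exact}
For every convex body $K\subset\RR^2$ of area one and every $n\ge3$,
\begin{align*}
\EE f_0(K_n)&=\frac n3\int(1-A(a,b))^{n-1}\dd\omega(a,b),\\
\EE f_0(K_n)^2&=\frac59\,\EE f_0(K_n)+\frac{4n}9\int\!\int_a^b\big(1-A(a,c)-A(c,b)\big)^{n-1}\dd L(c)\dd\omega(a,b)\\
&\qquad+\frac{n(n-1)}9\iint\limits_{\text{disjoint arcs}}\big(1-A(a,b)-A(a',b')\big)^{n-2}\dd\omega(a,b)\dd\omega(a',b').
\end{align*}
\end{theorem}

\begin{remark}
For the half-disc, Theorem \ref{thm:main} reads
$$
\var f_0(K_n)=\sfc_2(2\pi^2n)^{1/3}+\frac{40}{81}\Big(\log\frac{4\sqrt3\,n}{\pi}+\gamma\Big)+\frac{28+4\pi^2-64\pi/\sqrt3}{27}+\tO(n^{-1/3}).
$$
A smooth positively curved body has one side and one round joint with $r=1$. Since $\alpha_1(1)=4/3$ and $\alpha_2(1)=-28/27$, its variance is $\sfc_2\Omega n^{1/3}+\tO(n^{-1/3})$, with no logarithmic or constant term.
\end{remark}

\begin{remark}
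Together with the Berry-Esseen bound of \cite{Th}, which we do not reprove, part (a) extends all three assertions of \cite[Theorem 1.1]{GRT} to curvilinear polygons. We do not claim that the remainder in (a) is optimal. Part (a) also implies that $\var f_0(K_n)<\frac59\EE f_0(K_n)$ for every curvilinear polygon and large $n$. We leave open whether this holds for all $K$ and $n$.
\end{remark}

The proof in \cite{GRT} cuts the boundary of the random polygon into convex chains in triangles, for which exact moments are known. No such decomposition is available along a curved side. We return instead to the method of R\'enyi and Sulanke \cite{RS} and Efron \cite{Ef}, who count edges by integrating over lines, and apply it to pairs of edges. The difficult pairs are those whose lines cross inside $K$, because the union of two overlapping caps has to be empty. Seen from the crossing point, however, the area of this union is the sum of a function of the first direction and a function of the second. Two integrations by parts and Green's formula then remove the overlap. Only areas of single caps remain, and the resulting integrals can be evaluated side by side and vertex by vertex.

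\section{Preliminaries}

We write $[\,\cdot\,]$ for the convex hull. The relation $X\approx Y$ means $X-Y=\tO(n^{-1/3})$, and a quantity is \emph{negligible} if it is $O(n^{-k})$ for every $k$. Put
$$
Q_k(u)=n(n-1)\cdots(n-k+1)(1-u)^{n-k},
$$
with $Q_k=0$ for $k>n$. Then $Q_k'=-Q_{k+1}$, and $Q_1(1)=Q_2(1)=0$ because $n\ge3$.

The partial derivatives of the cap area are
\begin{equation}\label{eq:A}
A_a=-\tfrac12\det(\dot a,b-a)\le0,\qquad A_b=\tfrac12\det(b-a,\dot b)\ge0,\qquad A_{ab}=-\tfrac12\det(\dot a,\dot b).
\end{equation}
In particular, $2A(a,b)$ is the $\omega$-measure of the set of subarcs of $(a,b)$.

Let $\mathrm{d}g=\mathrm{d}p\dd\theta$ be the invariant measure on oriented lines, in terms of signed distance and direction. We use three classical changes of variables, see \cite[Chapters 3 and 4]{Sa}.
\begin{itemize}
\item If $g$ is the line from $x$ to $y$ and $x'<y'$ are their coordinates on $g$, then $\mathrm{d}x\dd y=(y'-x')\dd x'\dd y'\dd g$. So the pairs in a segment of length $\rho$ on $g$ have total weight $\rho^3/6$.
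\item If $g$ enters a smooth, strictly convex $K$ at $a$ and leaves it at $b$, then $|b-a|^3\dd g=4|A_aA_b|\dd a\dd b$.
\item If $g,g'$ have directions $\theta,\theta'$ and meet at $x$, then $\mathrm{d}g\dd g'=|\sin(\theta'-\theta)|\dd x\dd\theta\dd\theta'$.
\end{itemize}

For $x\in C(a,b)$ put $\Delta(x)=\area([a,x,b])$ and $S(x)=A(a,b)-\Delta(x)$.

\begin{lemma}\label{le:Green}
For every $C^1$ function $\psi$,
$$
\int_a^b\psi\big(A(a,c)+A(c,b)\big)\dd L(c)=\psi(A(a,b))-\frac12\int_{C(a,b)}\psi'(S(x))\dd x .
$$
\end{lemma}
\begin{proof}
The function $S$ is affine on the cap. It equals $A(a,c)+A(c,b)$ at a point $c$ of the arc, and $A(a,b)$ on the chord. Moreover, $\mathrm{d}S\wedge\mathrm{d}L=-\frac12\dd x_1\wedge\mathrm{d}x_2$. Apply Green's formula to $\psi(S)\dd L$.
\end{proof}

Curved sides will be described by the function $\varphi(t)=e^{-t^3/12}$ and its moments
$$
m_k=\int_0^\infty t^k\varphi(t)\dd t=\frac13\,12^{(k+1)/3}\,\Gamma\Big(\frac{k+1}3\Big).
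$$
They satisfy
\begin{equation}\label{eq:m}
m_2=4,\quad m_3=4m_0,\quad m_0m_1=\frac{8\pi}{3\sqrt3},\quad \sfc_1=\frac{m_1}3,\quad \sfc_2=\frac49m_0^2-\frac{19}{27}m_1 .
\end{equation}
The following two lemmas contain the integrals needed at the vertices. Recall that the logarithm of a standard exponential random variable has mean $-\gamma$ and variance $\pi^2/6$.

\begin{lemma}\label{le:log}
Let $\Lambda_-,\Lambda_+>0$ and $Z=n\Lambda_-\Lambda_+/2$. Uniformly in $Z>0$,
\begin{align*}
n\int_0^{\Lambda_-}\!\!\int_0^{\Lambda_+}e^{-nst/2}\dd t\dd s&=2(\log Z+\gamma)+O(Z^{-1}e^{-Z/2}),\\
n\int_0^{\Lambda_-}\!\!\int_0^{\Lambda_+}\frac{1-e^{-nst/2}}{nst/2}\dd t\dd s&=(\log Z+\gamma)^2+\frac{\pi^2}6+O(Z^{-1}e^{-Z/2}).
\end{align*}
\end{lemma}
\begin{proof}
Substitute $u=nst/2$, and integrate by parts in the second case. The two integrals become $2\int_0^Ze^{-u}\log(Z/u)\dd u$ and $\int_0^Ze^{-u}\log^2(Z/u)\dd u$. Extend them to $(0,\infty)$, using that $\log y$ and $\log^2y$ are at most $y$ for $y\ge1$.
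\end{proof}

\begin{lemma}\label{le:Psi}
For $0<y\le z$ let $h(y,z)=\varphi(y)\varphi(z-y)-\varphi(z)$, and put $\Psi(y)=\int_y^\infty h(y,z)\frac{\mathrm{d}z}z$. Then $0\le h(y,z)\le yz^2e^{-z^3/48}$. Moreover, for $y>0$,
$$
\Psi(y)=O(y),\qquad \Psi(y)=\frac{m_1}4y+O(y^2),\qquad\text{and}\qquad\int_0^\infty\Psi(y)\frac{\mathrm{d}y}y=\frac{2\pi^2}{27}.
$$
\end{lemma}
\begin{proof}
We have $\varphi(y)\varphi(z-y)=\varphi(z)e^{yz(z-y)/4}\le e^{-z^3/48}$. This gives the bound on $h$ and, by Taylor's formula,
$$
h(y,z)=\tfrac14yz^2\varphi(z)+O\big(y^2(z+z^4)e^{-z^3/48}\big).
$$
The two estimates for $\Psi$ follow. With $y=uz$, Frullani's integral shows that the last integral in the lemma equals
$$
-\frac13\int_0^1\frac{\log(u^3+(1-u)^3)}u\dd u=-\frac13\int_0^1\frac{\log(1+w^3)-3\log(1+w)}w\dd w=\frac13\cdot\frac83\cdot\frac{\pi^2}{12}.
$$
Here we folded the integral at $u=1/2$ and substituted $w=u/(1-u)$.
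\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:exact}}

We abbreviate $N=f_0(K_n)$, which is also the number of edges of $K_n$. The argument has six steps.
\begin{description}
\item[Step 1:] We count pairs of edges and prove Theorem \ref{thm:exact}.
\item[Step 2:] We introduce exponential versions of the integrals in Theorem \ref{thm:exact} and localize them to arcs containing at most one vertex.
\item[Step 3:] We evaluate the contributions of curved sides and round joints.
\item[Step 4:] We do the same for corners and flat joints.
\item[Step 5:] We add the interaction between the two ends of each segment and deduce part (a) of Theorem \ref{thm:main}.
\item[Step 6:] For polygons we evaluate the terms discarded in Step 2 and deduce part (b).
\end{description}

\subsection{Step 1: The exact formula}

Assume first that $\partial K$ is smooth with positive curvature. A pair of sample points is a counterclockwise edge of $K_n$ if and only if the cap to the right of their line contains no further sample point. Hence
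\begin{equation}\label{eq:mean}
\EE N=\int Q_2(A)\frac{|b-a|^3}6\dd g=\frac23\iint Q_2(A)|A_aA_b|\dd a\dd b=\frac13\int Q_1(A)\dd\omega .
\end{equation}
For the last equality, integrate the case $k=1$, $u=0$ of the identity
\begin{equation}\label{eq:ibp}
\partial_a\big(Q_k(A+u)A_b\big)=Q_{k+1}(A+u)|A_aA_b|-\tfrac12Q_k(A+u)\det(\dot a,\dot b)
\end{equation}
over $a$, and note that $A_b$ vanishes as $a\to b$ from either side.

Each of two distinct edges lies outside the interior of the cap of the other. So, almost surely, either their arcs are disjoint or their chords cross. Thus
$$
\EE N(N-1)=U+2W,
$$
where $U$ is the expected number of ordered pairs of the first kind and $W$ that of unordered pairs of the second kind.

\medskip\noindent\emph{Disjoint arcs.} With $A'=A(a',b')$ we have
$$
U=\frac49\int_{\text{disjoint}}Q_4(A+A')\,|A_aA_b|\,|A'_{a'}A'_{b'}|\dd a\dd b\dd a'\dd b'.
$$
Fix $(a',b')$. Integrate \eqref{eq:ibp} over $a$ from $b'$ to $b$, and then over $b$ from $b'$ to $a'$. Since $A(b',a')+A'=1$, we obtain for $k=2,3$ that
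$$
\iint Q_{k+1}(A+A')|A_aA_b|\dd a\dd b=\frac12\int Q_k(A+A')\dd\omega(a,b)-Q_{k-1}(A'),
$$
where both integrals run over the arcs disjoint from $(a',b')$. Apply this with $k=3$ to the first arc and then with $k=2$ to the second. By \eqref{eq:mean}, each application produces a term $-\frac23\EE N$. Therefore
\begin{equation}\label{eq:U}
U=\frac19\iint_{\text{disjoint}}Q_2(A+A')\dd\omega\dd\omega-\frac43\EE N .
\end{equation}

\medskip\noindent\emph{Crossing chords.} Let $x$ be the crossing point, and let $(a,b)$ now denote the union of the two arcs. One edge lies in $[a,x]$ and the other in $[x,b]$, and the union of their caps has area $S=S(x)$. Let $(\rho,\theta)$ and $(\rho',\theta')$ be the polar coordinates of $a$ and $b$ about $x$. The admissible angles are $\pi<\theta'-\theta<2\pi$, which means that $x$ is interior to $C(a,b)$. For fixed $x$,
$$
S_\theta=-\frac{\rho^2}2,\qquad S_{\theta'}=\frac{\rho'^2}2,\qquad S_{\theta\theta'}=0,\qquad\Delta=\frac12\det(b-x,a-x)=-\frac{\rho\rho'}2\sin(\theta'-\theta).
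$$
Edges with the common vertex $x$ involve three sample points, and all other pairs involve four. This gives
\begin{align*}
W&=\iiint\Big(Q_3(S)\frac{\rho^2\rho'^2}4+Q_4(S)\frac{\rho^3\rho'^3}{36}|\sin(\theta'-\theta)|\Big)\dd\theta'\dd\theta\dd x\\
&=\iiint\Big(-\frac{\rho^2}2\,\partial_{\theta'}Q_2(S)-\frac29\,\Delta\,\partial_\theta\partial_{\theta'}Q_2(S)\Big)\dd\theta'\dd\theta\dd x .
\end{align*}
At $\theta'-\theta=2\pi$ we have $S=1$ and hence $Q_2(S)=0$. At $\theta'-\theta=\pi$ the point $x$ lies on the chord $[a,b]$, and $S=A(a,b)$ and $\Delta_{\theta'}=\rho\rho'/2$. In both cases $\Delta=0$.

Integrate the first summand over $\theta'$. Integrate the second by parts, first in $\theta'$ and then in $\theta$, and use $-\Delta_{\theta\theta'}\dd\theta\dd\theta'=\frac12\dd\omega$. The result is
$$
W=\int Q_2(A)\int_{[a,b]}\Big(\frac{\rho^2}2+\frac29\cdot\frac{\rho\rho'}2\Big)\dd x'\dd g+\frac19\int\!\int_{C(a,b)}Q_2(S)\dd x\dd\omega .
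$$
The integral over the chord is $\frac{10}9\cdot\frac{|b-a|^3}6$, so the first term is $\frac{10}9\EE N$. Together with \eqref{eq:U},
\begin{equation}\label{eq:second}
\EE N^2=\frac{17}9\EE N+\frac29\int\!\int_{C(a,b)}Q_2(S)\dd x\dd\omega+\frac19\iint_{\text{disjoint}}Q_2(A+A')\dd\omega\dd\omega .
\end{equation}

An arbitrary $K$ is a Hausdorff limit of smooth positively curved bodies of area one. The uniform distributions converge in total variation, so the moments of $N$ converge. Parametrize all boundaries by the polar angle about a common interior point. The parametrizations converge uniformly. By convexity, their derivatives are uniformly bounded and converge almost everywhere. Dominated convergence therefore extends \eqref{eq:second} and the identity $\EE N=\frac13\int Q_1(A)\dd\omega$ to $K$.

Finally, by Lemma \ref{le:Green} with $\psi=Q_1$, the middle term of \eqref{eq:second} equals
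$$
\frac49\int\!\int_a^bQ_1\big(A(a,c)+A(c,b)\big)\dd L(c)\dd\omega-\frac43\EE N .
$$
This proves Theorem \ref{thm:exact}.\qed

\subsection{Step 2: Localization}

From now on $K$ is a curvilinear polygon. Put $\mathrm{d}\mu=ne^{-nA}\dd\omega$ and
$$
I=\int\mathrm{d}\mu,\qquad H=n\int\!\int_a^be^{-nA(a,c)-nA(c,b)}\dd L(c)\dd\omega(a,b),\qquad G=\iint\limits_{\text{overlapping arcs}}\mathrm{d}\mu\dd\mu .
$$
We will see in Step 5 that $\EE N\approx I/3$ and $\var N\approx V$, where
\begin{equation}\label{eq:V}
V=\frac5{27}I+\frac49H-\frac19G .
\end{equation}
By Lemma \ref{le:Green}, we may choose $L$ separately for each arc. By default we use orthogonal projection onto the chord, so that $|\mathrm{d}L(c)|\le\mathrm{d}c/|a-b|$. Every other choice made below has bounded total variation on the arc. Since $|\det(\dot a,\dot b)|=O(|a-b|)$ for nearby points of one side, and $1/(s+t)$ is locally integrable in the quadrant, the measure $|\mathrm{d}L|\,|\mathrm{d}\omega|$ has bounded total mass.

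Let $\delta=(\log n)^2/n$ and $\varepsilon=\delta^{1/3}$. Call an arc \emph{thin} if $A(a,b)\le\delta$. Call a triple $(a,c,b)$ thin if both $(a,c)$ and $(c,b)$ are thin. Arcs and triples that are not thin contribute negligibly to $I$, $H$ and $G$.

On the thin configurations we will replace the exponents by model exponents, up to an error $o(1)$. In each case, model exponents below $\frac12(\log n)^2$ imply thinness. The model integrals may therefore be extended to their full range at negligible cost, and we do so without further mention.

The curved parts of a thin arc or triple have length $O(\varepsilon)$. Hence, for large $n$, the arc $(a,b)$ is of one of three kinds.
\begin{itemize}
\item A \emph{side arc} contains no vertex. On a segment such arcs have $\omega$-measure zero.
\item A \emph{vertex arc} contains exactly one vertex.
\item A \emph{long arc} contains an entire side, which is then a segment.
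\end{itemize}

\begin{lemma}\label{le:long}
The thin long arcs have $|\mu|$-measure $\tO(n^{-1/3})$. The thin triples with $(a,b)$ long contribute $\tO(n^{-1/3})$ to $H$, even when absolute values are taken.
\end{lemma}
\begin{proof}
Let $(a,b)$ contain the segment $e=[v,v']$, and let $s$ and $t$ be the lengths of the arcs $(a,v)$ and $(v',b)$. Put $q=1$ if $v$ is a corner and $q=2$ if it is a flat joint. Define $q'$ in the same way for $v'$. If $c\in e$ has distance $\sigma$ from $v$, then
\begin{equation}\label{eq:lower}
\sigma s^q=O(A(a,c)),\qquad(|e|-\sigma)t^{q'}=O(A(c,b)).
\end{equation}
For small $s$ the first bound follows from $[a,v,c]\subset C(a,c)$, and for larger $s$ from monotonicity. The second is analogous.

So the thin arcs containing $e$ have Lebesgue measure $O(\delta^{1/q+1/q'})$. Integrating the bounds on $s$ and $t$ over $\sigma$ shows that the thin triples with $c\in e$ have measure $\tO(\delta^{1/q+1/q'})$. The same bound holds for those with $c\notin e$, because then $(a,c)$ or $(c,b)$ is a thin arc containing $e$.

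For all these triples $|a-b|$ is bounded away from zero. Otherwise $A(a,b)$ would be close to $1$, contradicting $A(a,b)\le2\delta+\area([a,c,b])$. Thus both quantities in the lemma are $\tO(n\delta^{1/q+1/q'})$ times the supremum of $|\det(\dot a,\dot b)|$. This suffices unless $q=q'=2$. In that case $|\det(\dot a,\dot b)|=O(\varepsilon)$, and the claim follows as well.
\end{proof}

\subsection{Step 3: Curved sides and round joints}

Parametrize a curved side by affine arc length, that is, by a curve $z$ with $\det(z',z'')=1$. Then $\det(z',z''')=0$, and hence
$$
\det(z'(\sigma),z'(\sigma+u))=u(1+O(u^2)),\qquad\det(z'(\sigma+u),z''(\sigma))=1+O(u^2).
$$
For $a=z(\sigma)$ and $b=z(\sigma+u)$, the first relation and \eqref{eq:A} give $A(a,b)=u^3/12+O(u^5)$. Take $L(x)$ proportional to $\det(x-a,z''(\sigma))$. By the second relation, $\mathrm{d}L$ is the uniform distribution on $[\sigma,\sigma+u]$ up to a factor $1+O(u^2)$.

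We call $n^{1/3}$ times affine length the \emph{scaled length}, and denote that of the whole side by $R$. For thin side arcs with scaled starting point $y$ and scaled length $t$ we obtain
\begin{equation}\label{eq:side}
\mathrm{d}\mu=(1+\tO(n^{-2/3}))\,t\varphi(t)\dd y\dd t .
\end{equation}
The integrand of $H$ has the same relative error, and $R=O(n^{1/3})$. Two intervals of lengths $s,t$ with $s+t\le R$ overlap in $[0,R]$ for a set of positions of measure $(R-s)(R-t)-(R-s-t)^2$. Therefore the side arcs of this side contribute
\begin{align*}
I_{\rm side}&\approx\int_0^\infty(R-t)\,t\varphi(t)\dd t=Rm_1-m_2,\\
H_{\rm side}&\approx\int_0^\infty\!\!\int_0^\infty(R-s-t)\,\varphi(s)\varphi(t)\dd s\dd t=Rm_0^2-2m_0m_1,\\
G_{\rm side}&\approx\int_0^\infty\!\!\int_0^\infty\big(R(s+t)-s^2-st-t^2\big)\,st\,\varphi(s)\varphi(t)\dd s\dd t=2Rm_1m_2-2m_1m_3-m_2^2 .
\end{align*}
By \eqref{eq:m}, their contributions to $I/3$ and to $V$ are
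\begin{equation}\label{eq:sideresult}
I_{\rm side}/3\approx\sfc_1R-\frac43,\qquad V_{\rm side}\approx\sfc_2R+\frac{28}{27}.
\end{equation}

For a vertex $v$, let $I_v$ and $H_v$ be the parts of $I$ and $H$ in which $(a,b)$ is a vertex arc at $v$. Let $G_v$ be the part of $G$ in which one arc is a vertex arc at $v$ and the other is either a vertex arc at $v$ or a side arc. Define $V_v$ as in \eqref{eq:V}.

Any two vertex arcs at $v$ overlap. If the curved parts of a thin vertex arc have total scaled length $Y$, then by \eqref{eq:side} the side arcs overlapping it have $\mu$-measure $\approx m_1Y$. We will find that the vertex arcs have mass $O(\log n)$, so that
\begin{equation}\label{eq:Gv}
G_v\approx I_v^2+2m_1\int_{\text{vertex arcs at }v}Y\dd\mu .
\end{equation}

Now let $v$ be a round joint with curvatures $\kappa_-$ before and $\kappa_+$ after $v$, and put $r=(\kappa_-/\kappa_+)^{1/3}$. Let $s,t$ be the scaled lengths of $(a,v)$ and $(v,b)$. Up to factors $1+O(\varepsilon)$, the Euclidean lengths of these arcs are $s_0=s(n\kappa_-)^{-1/3}$ and $t_0=t(n\kappa_+)^{-1/3}$, and $\det(\dot a,\dot b)$ equals $\kappa_-s_0+\kappa_+t_0$. Hence, up to factors $1+\tO(n^{-1/3})$, the measure $n\dd\omega$ and the function $e^{-nA}$ are
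$$
\mathrm{d}\nu_r=(rs+t/r)\dd s\dd t\qquad\text{and}\qquad E_r(s,t)=\varphi(s)\varphi(t)e^{-st(rs+t/r)/4}.
$$
To the same accuracy, $\mathrm{d}L$ is normalized Euclidean length. With integrals over $(0,\infty)^2$ we get
\begin{align*}
I_v&\approx I^*(r):=\int E_r\dd\nu_r,\\
H_v&\approx H^*(r):=\int\frac1{s+rt}\Big(\int_0^s\varphi(s-x)E_r(x,t)\dd x+r\int_0^tE_r(s,x)\varphi(t-x)\dd x\Big)\dd\nu_r,\\
G_v&\approx G^*(r):=I^*(r)^2+2m_1\int(s+t)E_r\dd\nu_r .
\end{align*}
Thus $I_v/3\approx\alpha_1(r)$ and $V_v\approx\alpha_2(r)$, where
\begin{equation}\label{eq:alpha}
\alpha_1(r)=\frac13I^*(r),\qquad\alpha_2(r)=\frac5{27}I^*(r)+\frac49H^*(r)-\frac19G^*(r).
\end{equation}
These functions are invariant under $r\mapsto1/r$. For $r=1$ we have $E_1(s,t)=\varphi(s+t)$, so $I^*=4$, $H^*=2m_0m_1$ and $G^*=16+8m_0m_1$. This gives $\alpha_1(1)=4/3$ and $\alpha_2(1)=-28/27$.

\subsection{Step 4: Corners and flat joints}

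Fix $v\in\cV$. The subscripts $-$ and $+$ refer to the sides before and after $v$. Put $p_\pm=0$ for a segment, $p_\pm=1$ for a curved side at a corner, and $p_\pm=2$ for a curved side at a flat joint. Note that $p_-+p_+\le2$.

\begin{lemma}\label{le:vertex}
With $M=\log(nF_n(v))+\gamma$ we have $I_v\approx2M$ and
$$
V_v\approx\frac{10}{27}M+\frac{2\pi^2}{27}(1+p_-^2+p_+^2)-\frac{32\pi}{27\sqrt3}(p_-+p_+).
$$
\end{lemma}
\begin{proof}
After a reflection we may assume $p_-\le p_+$. Choose area-preserving affine coordinates with origin $v$, and parameters $s,t\ge0$ on the two sides, as follows.
\begin{itemize}
\item At a corner, $a=(g_-(s),s)$ and $b=(t,g_+(t))$, where $g_\pm(0)=g_\pm'(0)=0$.
\item At a flat joint, $a=(-s,0)$ and $t$ is the second coordinate of $b$.
\end{itemize}
If the curved parts of $(a,b)$ have length $O(\varepsilon)$, then in both cases
\begin{equation}\label{eq:model}
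\mathrm{d}\omega=(1+O(\varepsilon))\dd s\dd t,\qquad A(a,b)=A(a,v)+A(v,b)+(1+O(\varepsilon))\frac{st}2 .
\end{equation}

On a curved side, the scaled length from $v$ to the point with parameter $x$ is $(1+O(\varepsilon))y_\pm(x)$, where $y_\pm(x)$ is a constant multiple of $n^{1/3}x^{1/p_\pm}$. In this case put $\varphi_\pm(x)=\varphi(y_\pm(x))$. On a segment, let $\varphi_\pm$ be the indicator function of the parameter range. Let $\Lambda_-,\Lambda_+$ be independent random variables with $\PP(\Lambda_\pm\ge x)=\varphi_\pm(x)$, and put $Z=n\Lambda_-\Lambda_+/2$.

Each $\Lambda_\pm$ is a constant multiple of $(\xi/n)^{p_\pm/3}$ with $\xi$ standard exponential. In particular $\EE\Lambda_\pm^{-1}=O(n^{p_\pm/3})$, and $\exp(\EE\log\Lambda_\pm)$ is the parameter of the neighbour of $v$ up to a factor $1+O(\varepsilon)$. Hence
\begin{equation}\label{eq:Z}
\EE Z^{-1}=O(n^{-1/3}),\qquad\EE\log Z+\gamma\approx M,\qquad\var\log Z=\frac{\pi^2}{54}(p_-^2+p_+^2).
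\end{equation}
With $\chi_\pm(x)=1-\EE e^{-nx\Lambda_\mp/2}$ we also have
\begin{equation}\label{eq:chi}
n\int_0^\infty\varphi_\mp(s)e^{-nsx/2}\dd s=\frac{2\chi_\pm(x)}x .
\end{equation}

By \eqref{eq:model}, on thin vertex arcs,
$$
\mathrm{d}\mu=(1+\tO(n^{-1/3}))\,n\,\varphi_-(s)\varphi_+(t)e^{-nst/2}\dd s\dd t .
$$
Averaging Lemma \ref{le:log} over $\Lambda_\pm$ and using \eqref{eq:Z} gives $I_v\approx2M$. From \eqref{eq:Gv} and \eqref{eq:chi} we then get
\begin{equation}\label{eq:Gcorner}
G_v\approx4M^2+4m_1\sum_{\pm}\int_0^\infty\chi_\pm(x)\,y_\pm(x)\varphi(y_\pm(x))\frac{\mathrm{d}x}x .
\end{equation}
Here and below, $\sum_\pm$ runs only over the signs with $p_\pm>0$.

Next we evaluate $H_v$. Suppose first that $p_-=0$, and choose $L$ to vanish on the incoming segment. Then $L(c)=x/t$ at the point $c$ of the outgoing side with parameter $x$. By \eqref{eq:model}, applied to $(a,c)$, the model for the inner integral in $H$ is
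\begin{equation}\label{eq:inner}
\varphi_-(s)\varphi_+(t)\frac{1-e^{-nst/2}}{nst/2}+\frac{\varphi_-(s)}t\int_0^te^{-nsx/2}\,h(y_+(x),y_+(t))\dd x ,
\end{equation}
with relative error $\tO(n^{-1/3})$ on thin triples. The second summand is absent if $p_+=0$. Integrate \eqref{eq:inner} against $n\dd s\dd t$. For the first summand use Lemma \ref{le:log} and \eqref{eq:Z}. For the second use \eqref{eq:chi} and $\mathrm{d}t/t=p_+\dd y_+/y_+$. We obtain
\begin{equation}\label{eq:Hcorner}
H_v\approx M^2+\frac{\pi^2}6+\sum_\pm\Big(\frac{\pi^2p_\pm^2}{54}+2p_\pm\int_0^\infty\chi_\pm(x)\Psi(y_\pm(x))\frac{\mathrm{d}x}x\Big).
\end{equation}

We claim that \eqref{eq:Hcorner} also holds in the remaining case $p_-=p_+=1$. For $s\le t$ let $L$ depend on the first coordinate only. Since $g_-(s)=O(\varepsilon t)$, the outgoing side again gives \eqref{eq:inner}. At the point of the incoming side with parameter $x\le s$ we have $|\mathrm{d}L|=O(\varepsilon)\dd x/s$, and thinness forces $xt=O(\delta)$. So the incoming side contributes at most
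$$
O(\varepsilon)\,n\int_0^1\!\!\int_0^1\min\Big\{1,\frac\delta{st}\Big\}\dd s\dd t=\tO(n^{-1/3}).
$$
For $s>t$ we exchange the roles of the two sides. The first summand of \eqref{eq:inner} is symmetric, so it is integrated over all $(s,t)$. In the second summand the restriction $s\le t$ may be dropped. Indeed, by the bound on $h$ in Lemma \ref{le:Psi}, the range $s>t$ contributes at most a constant times
$$
\int_0^\infty\frac1t\int_0^t\frac{e^{-ntx/2}}x\,nxt^2\,e^{-y_+(t)^3/48}\dd x\dd t\le2\int_0^\infty e^{-y_+(t)^3/48}\dd t=O(n^{-1/3}).
$$
This proves the claim.

Put $\Theta_p(y)=2p\Psi(y)-m_1y\varphi(y)$. In $V_v$ the terms $M^2$ from \eqref{eq:Gcorner} and \eqref{eq:Hcorner} cancel, leaving
$$
V_v\approx\frac{10}{27}M+\frac{2\pi^2}{27}+\frac49\sum_\pm\Big(\frac{\pi^2p_\pm^2}{54}+\int_0^\infty\chi_\pm(x)\Theta_{p_\pm}(y_\pm(x))\frac{\mathrm{d}x}x\Big).
$$
By Lemma \ref{le:Psi}, $\Theta_p(y)=O(y^p)$ for $p=1,2$, so $\Theta_{p_\pm}(y_\pm(x))=O(n^{p_\pm/3}x)$. Replacing $\chi_\pm$ by $1$ therefore costs $O(n^{p_\pm/3-1}\EE\Lambda_\mp^{-1})=O(n^{-1/3})$. With $p=p_\pm$, the integral then becomes
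$$
p\int_0^\infty\Theta_p(y)\frac{\mathrm{d}y}y=\frac{4\pi^2p^2}{27}-p\,m_0m_1 .
$$
Inserting the value of $m_0m_1$ from \eqref{eq:m} completes the proof.
\end{proof}

\subsection{Step 5: Segments and proof of part (a)}

Two kinds of overlapping pairs of thin arcs have not yet been counted in $G$.

The first kind involves a long arc. Such an arc can overlap only long arcs, vertex arcs, and side arcs within distance $O(\varepsilon)$ of a vertex. These have total mass $\tO(1)$. By Lemma \ref{le:long}, the pairs of this kind contribute $\tO(n^{-1/3})$.

The second kind consists of vertex arcs at the two ends of a segment $e=[v,v']$. Let $Z,Z'$ be the random variables from Step 4 for $v,v'$, and let $\tau,\tau'\in(0,1)$ be the fractions of $e$ covered by the two arcs. By \eqref{eq:chi}, and counting both orders, these pairs contribute
\begin{equation}\label{eq:Ge}
G_e\approx8\iint_{\tau+\tau'>1}(1-\EE e^{-Z\tau})(1-\EE e^{-Z'\tau'})\frac{\mathrm{d}\tau\dd\tau'}{\tau\tau'} .
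\end{equation}
For $z\ge0$ let
\begin{equation}\label{eq:j}
j(z)=\iint_{\tau+\tau'>1}e^{-z\tau}\frac{\mathrm{d}\tau\dd\tau'}{\tau\tau'}=\int_0^1e^{-z\tau}\,\frac{-\log(1-\tau)}\tau\dd\tau .
\end{equation}
Then $j(0)=\pi^2/6$, and $j(z)=1/z+O(z^{-2})$ as $z\to\infty$. In particular $zj(z)$ is bounded, and \eqref{eq:Z} gives $G_e\approx4\pi^2/3$. So each segment contributes $-4\pi^2/27$ to $V$.

Add these contributions to those in \eqref{eq:sideresult}, \eqref{eq:alpha} and Lemma \ref{le:vertex}. The scaled lengths $R$ sum to $\Omega n^{1/3}$, the numbers $p_\pm$ sum to $k_1+2k_2$, and their squares sum to $k_1+4k_2$. Hence $I/3$ and $V$ have the expansions stated in part (a).

It remains to compare them with the moments of $N$. For $k=1,2$ and $u\le2\delta$ we have $Q_k(u)=n^ke^{-nu}(1+\tO(n^{-1}))$, while $Q_k(u)$ and $n^ke^{-nu}$ are negligible for $u>\delta$. The preceding steps show that $I$ and $H$ are $\tO(n^{1/3})$, even when absolute values are taken. The integral of $\mathrm{d}\mu\dd\mu$ over disjoint arcs is $I^2-G$. Theorem \ref{thm:exact} therefore yields
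$$
\EE N=\frac I3+\tO(n^{-2/3}),\qquad\EE N^2\approx\frac5{27}I+\frac49H+\frac19(I^2-G).
$$
Thus $\var N\approx V$, and part (a) is proved.\qed

\subsection{Step 6: The next term for polygons}

Let $K$ be a polygon and put $M_i=\log(nF_i)+\gamma$. We use $e_i$ also for the side $[v_{i-1},v_i]$. The models in Step 4 and in \eqref{eq:Ge} are now exact, and $Z=nF_i$ at $v_i$. By Lemma \ref{le:log} and \eqref{eq:j}, up to errors $O(n^{-2})$,
\begin{equation}\label{eq:polygon}
I_{v_i}=2M_i,\quad H_{v_i}=M_i^2+\frac{\pi^2}6,\quad G_{v_i}=4M_i^2,\quad G_{e_i}=\frac{4\pi^2}3-\frac8n\Big(\frac1{F_{i-1}}+\frac1{F_i}\Big).
\end{equation}

We now evaluate the long arcs. Those containing exactly the vertices $v_{i-1},v_i$ are given by
$$
a=v_{i-1}-\frac s{F_{i-1}}e_{i-1},\qquad b=v_i+\frac t{F_i}e_{i+1},\qquad0<s<F_{i-1},\quad0<t<F_i .
$$
For them $\mathrm{d}\omega=2\beta_i\dd s\dd t$ and $A=s+t+\beta_ist$. Their contribution to $I$ is therefore $2\beta_i/n+\tO(n^{-2})$.

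A thin arc of this kind overlaps all vertex arcs at $v_{i-1}$ and $v_i$. Any other thin arc overlapping it, apart from side arcs, is long or is a vertex arc covering a side up to length $O(\delta)$. By \eqref{eq:lower}, those arcs have mass $\tO(n^{-1})$. So the contribution to $G$ is
\begin{equation}\label{eq:Glong}
\frac{8\beta_i}n(M_{i-1}+M_i)+\tO(n^{-2}).
\end{equation}

For $H$, observe first that by \eqref{eq:lower} a thin triple whose arc contains two entire sides has $a,c,b$ within $O(\delta)$ of three consecutive vertices. Such triples contribute $O(n\delta^3)=\tO(n^{-2})$.

In the parametrization above, a thin triple has $\min\{s,t\}=O(\delta)$. If $t\le s$, take
$$
L(x)=\frac{\det(e_{i-1},x-v_{i-1})}{2F_{i-1}(1+\beta_it)} .
$$
Then $\mathrm{d}L=0$ on $e_{i-1}$. Thin triples with $c\in e_{i+1}$ have $s,t=O(\delta)$ and contribute $O(n\delta^3)$. For $c=v_{i-1}+\sigma e_i$ we have $\mathrm{d}L=(1+O(\delta))\dd\sigma$ and $A(a,c)+A(c,b)=s\sigma+t(1-\sigma)$. The case $s<t$ is symmetric. Up to $\tO(n^{-2})$, the contribution to $H$ is thus
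\begin{equation}\label{eq:Hlong}
\frac{2\beta_i}n\int_0^1\frac{(1-e^{-nF_{i-1}\sigma})(1-e^{-nF_i(1-\sigma)})}{\sigma(1-\sigma)}\dd\sigma=\frac{2\beta_i}n(M_{i-1}+M_i)+O(n^{-2}).
\end{equation}

The main terms of \eqref{eq:Glong} and \eqref{eq:Hlong} cancel in $4H-G$. Regard $n$ as a real parameter, and put $\cM_1=I/3$ and $\cM_2=\frac5{27}I+\frac49H+\frac19(I^2-G)$. With \eqref{eq:polygon} we obtain
\begin{equation}\label{eq:M}
\cM_1=\frac23\Sigma_n+\frac{2B}{3n}+\tO(n^{-2}),\qquad
\cM_2=\frac59\cM_1+\cM_1^2-\frac{2\pi^2\ell}{27}+\frac{16D}{9n}+\tO(n^{-2}).
\end{equation}

To return to $N$ we need one more term than in Step 5. For $k=1,2$ and $u\le2\delta$,
\begin{align*}
Q_k(u)&=n^ke^{-nu}\Big(1-\frac{k(k-1)}{2n}+ku-\frac{nu^2}2+\tO(n^{-2})\Big)\\
&=\Big(1-\frac n2\partial_n^2\Big)\big(n^ke^{-nu}\big)+\tO(n^{-2})\,n^ke^{-nu}.
\end{align*}
For a polygon, $I$ and $H$ are $\tO(1)$ even when absolute values are taken. So Theorem \ref{thm:exact} gives
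$$
\EE N^k=\cM_k-\frac n2\cM_k''+\tO(n^{-2}),\qquad k=1,2,
$$
and differentiation under the integral sign gives $\cM_k'''=\tO(n^{-3})$.

By \eqref{eq:M}, $\cM_k$ is a polynomial in $\log n$ plus a remainder $\tO(n^{-1})$. The third derivative of this remainder is $\tO(n^{-3})$. Comparison with the second difference of step $n^{2/3}$ shows that its second derivative is $\tO(n^{-7/3})$. Hence, up to errors $\tO(n^{-4/3})$,
$$
\EE N=\cM_1+\frac\ell{3n},\qquad\EE N^2=\cM_2+\Big(\frac59+2\cM_1\Big)\frac\ell{3n}-\frac{4\ell^2}{9n}.
$$
Together with \eqref{eq:M} this gives the expectation in part (b), and
$$
\var N=\frac59\EE N-\frac{2\pi^2\ell}{27}+\frac{16D-4\ell^2}{9n}+\tO(n^{-4/3}),
$$
which is the stated expansion of the variance.

It remains to check the sign. By convexity,
$$
2F_{i-1}(1+\beta_iF_i)=\det(e_{i-1},v_{i+1}-v_{i-1})\ge0,
$$
so $B\ge-D$. Only consecutive triangles $[v_{i-1},v_i,v_{i+1}]$ have interior points in common. Hence $\sum_iF_i\le3$, and the Cauchy-Schwarz inequality gives $D\ge\ell^2/3$. Therefore
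$$
5\ell-12\ell^2+10B+48D\ge5\ell-12\ell^2+\frac{38}3\ell^2>0 .
$$
This completes the proof of Theorem \ref{thm:main}.\qed

\end{document}
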